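\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\ct}{\mathsf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\rd}[1]{\langle #1\rangle}

\begin{document}

\title{On the Exact Multiplexing Gain of Transmit Correlation Diversity in FDD Multiuser MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial correlation shortens the training needed by a frequency-division duplex (FDD) base station. The resulting multiplexing gain has so far been evaluated for particular schemes, or for users whose covariance eigenspaces are identical or orthogonal. We determine it over all coding schemes, in the large-array regime, for eigenspaces in general position. The base station has $M$ antennas, serves sufficiently many single-antenna users, and knows their rank-$r$ covariance matrices. The eigenspaces drift, however slowly, and the users know them only to finite precision. With coherence time $T$ and instantaneous output feedback, the multiplexing gain is
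\[
\frac MT\bigg(\frac1r+\sum_{t=2}^T\frac1{\max\{r-t+2,1\}}\bigg)+O(\sqrt M).
\]
An equally explicit formula holds for every feedback schedule. The optimal scheme sends no pilots: the data of some users train the channels of the others. The converse holds even if the users cooperate. It follows that the least training overhead is about $r-\ln r$ symbols, that the gain without feedback is $M/r$ to first order, and that repeated feedback can beat a single feedback round by an unbounded factor.
\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, feedback, massive MIMO, noncoherent capacity, transmit correlation.
\end{IEEEkeywords}

\section{Introduction}

A base station (BS) with $M$ antennas can serve many users at once only if it knows their channels, and this knowledge must be renewed in every coherence block. For i.i.d.\ Rayleigh fading with coherence time $T$, the result of Zheng and Tse \cite{ZT} limits the multiplexing gain to $T/4$, whatever the numbers of antennas and users. The difficulty is greatest in FDD systems, where the channels have to be measured on the downlink and fed back. Whether massive MIMO can work in this mode was singled out in \cite{BLM} as the critical open question.

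Spatial correlation offers a way past the limit. If the covariance matrix of each user has rank $r\ll M$, then users with well separated eigenspaces can share training symbols \cite{JSDM,Yin}. Nam, Caire, Ko, and Ha \cite{NCKH} named this effect \emph{transmit correlation diversity}. They evaluated it for pilot-aided systems under the \emph{unitary structure}, in which the users form $G=M/r$ groups with mutually orthogonal eigenspaces, and found that the limit $T/4$ rises to $GT/4$.

A scattering environment has no reason to produce eigenspaces that are identical or orthogonal, and later work has removed this requirement from the achievable schemes. Pilot designs for general covariances appear in \cite{Jiang,SNOPS}. Active channel sparsification \cite{ACS} restricts the transmitted signal so that a given number of pilots suffices. Zhang, Ngo, Yang, and Nosratinia \cite{ZNYN} obtain achievable degrees-of-freedom regions for overlapping eigenspaces. The known converses concern other settings: two users with receiver channel state information (CSI) \cite{ZNYN}, one user with output feedback \cite{Chen}, ranks growing sublinearly in $M$ with so few users that each needs only one pilot symbol \cite{NCDP}, and a point-to-point link whose path geometry is unknown at both ends \cite{Xiong}. To our knowledge, no converse has been matched to a scheme for the FDD downlink with many overlapping eigenspaces.

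Two basic questions thus remain. What multiplexing gain does transmit correlation diversity provide when the unitary structure is absent? Is a training phase followed by a data phase the right way to obtain it? We answer both in the large-$G$ regime of \cite{NCKH}, where $r$ and $T$ are fixed while the numbers of antennas and users grow.

The answer has a simple form. Suppose that the outputs of $\tau\ge1$ slots of the current block have been fed back. Then delivering one data symbol occupies $\max\{r-\tau+1,1\}$ of the $M$ transmit dimensions of the next slot. Before any feedback, it occupies $r$ dimensions. The multiplexing gain is obtained by filling every slot at its current price, and no code can do better to first order in $M$.The scheme serves a new set of users in each slot until the remaining channels are fully known. It draws on two earlier ideas: data for one user can act as a pilot for another \cite{LN,ZNYN}, and a signal can be confined to the directions that have been trained \cite{ACS}. The converse is the main part of the paper. It uses rounded inputs as in \cite{DJ}, fictitious copies of a channel as in \cite{WSK}, and an averaging step related to the pinning lemma of \cite{Mon}. Its new ingredient is a decomposition of an arbitrary feedback strategy according to the time at which each part of the input is decided.

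The converse needs one assumption that is not made in \cite{NCKH}: the eigenspaces drift, at an arbitrarily small rate, and the users do not know them exactly. The achievability result does not need it.

Section~\ref{sec:pre} gives the model. Section~\ref{sec:main} states the two bounds and explains them. Section~\ref{sec:impact} examines their consequences, and Section~\ref{sec:con} concludes. The proofs are in the appendices.

\emph{Notation:} $A^\ct$, $A^+$, and $\|A\|$ are the Hermitian transpose, pseudoinverse, and spectral norm of $A$. Inequalities between Hermitian matrices refer to the semidefinite order. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$. Logarithms are natural, and $\psi_n=\sum_{j=1}^n1/j$.

\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

A BS with $M$ antennas transmits independent messages to $K$ single-antenna users. Time is divided into blocks of $T\ge2$ slots. In slot $t$ of a block, user $k$ receives
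\begin{equation}\label{eq:model}
y_{k,t}=h_k^\ct x_t+z_{k,t},\qquad h_k=U_kw_k .
\end{equation}
Here $U_k\in\C^{M\times r}$, so that the channel covariance is $U_kU_k^\ct$. The fading vectors $w_k\sim\mathcal{CN}(0,I_r)$ are constant within a block and independent across users and blocks. The noise is i.i.d.\ $\mathcal{CN}(0,1)$. We write $U(b)=(U_1,\dots,U_K)$ for the matrices in block $b$, and $\Xi$ for any side information that the users have about them. The pair $(\{U(b)\},\Xi)$, the fading, the noise, and the messages are mutually independent.

A \emph{feedback schedule} is a sequence of integers $\tau_1\le\dots\le\tau_T$ with $0\le\tau_t\le t-1$. The input $x_t$ in block $b$ may be any function of
\begin{itemize}
\item the messages, private randomness, $\Xi$, and $U(b)$;
\item all channel variables of the earlier blocks;
\item the exact outputs of all users in slots $1,\dots,\tau_t$ of block $b$.
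\end{itemize}
Instantaneous feedback is the schedule $\tau_t=t-1$. The expected input power, averaged over the codeword, is at most $P$. Codewords may span any number of blocks, and no pilot structure is imposed. Each user decodes from its own outputs and $\Xi$. With $C(P)$ the sum capacity per slot, the \emph{multiplexing gain} is $D=\limsup_{P\to\infty}C(P)/\log P$.

\begin{defi}[Drifting Eigenspaces]\label{def:drift}
The eigenspaces are \emph{drifting} if $\{U(b)\}$ is stationary and ergodic with finite second moments, and there is a constant $c_0$, independent of $P$ and of the code length, such that for every $b$
\begin{equation}\label{eq:drift}
h\big(U(b)\,\big|\,U(1),\dots,U(b-1),\Xi\big)\ge-c_0 .
\end{equation}
\end{defi}

An example is $U(b)=\sqrt{1-\epsilon}\,U(b-1)+\sqrt\epsilon\,N(b)$ with i.i.d.\ Gaussian innovations $N(b)$, where $\Xi$ consists of all the $U(b)$ observed in Gaussian noise of variance $\sigma^2$. Both $\epsilon>0$ and $\sigma^2>0$ may be arbitrarily small. The eigenspaces are then uniformly distributed, as in the random partial unitary model of \cite{NCDP}.

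Definition~\ref{def:drift} reflects the fact that channel statistics are only locally stationary \cite{NCKH,NCDP}, and that an FDD base station infers them from the uplink rather than from the users \cite{ACS}. It is the analog, for covariances at the receivers, of the finite-precision assumption of \cite{LSW,DJ}.

\subsection{Summary of the Pilot-Aided Limit}

Under the unitary structure, each group trains $q\le r$ of its eigenmodes and sends data on them for $T-q$ slots. With many users and even $T$, optimizing $q$ gives the multiplexing gain of \cite[Sec.~IV]{NCKH},
\begin{equation}\label{eq:unitary}
D_{\rm u}=\begin{cases}M(1-r/T),& r\le T/2,\\ MT/(4r),& r\ge T/2.\end{cases}
\end{equation}
This will serve as our benchmark.

\subsection{The Price of a Data Symbol}

\begin{defi}\label{def:price}
For a given feedback schedule, the \emph{price} of slot $t$ and the \emph{yield} of a block are
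\begin{equation}\label{eq:price}
\kappa_t=\min\big\{r,\ \max\{r-\tau_t+1,\,1\}\big\},\qquad \Phi=\sum_{t=1}^T\frac1{\kappa_t}.
\end{equation}
\end{defi}

The prices are nonincreasing in $t$. Let $t_0\ge2$ be the number of slots with $\tau_t\le1$, all of which have price $r$. Put $t_1=\max\{t_0,r\}$ and
\begin{equation}\label{eq:K0}
K_0=\sum_{t\le\min\{t_1,T\}}\frac M{\kappa_t}+\frac M{\kappa_T}\,\mathbf 1\{T>t_1\}.
\end{equation}
We always have $K_0\le M\Phi$. With instantaneous feedback we also have $K_0\le(3+\ln r)M$.

\section{Fundamental Limits of FDD Multiuser MIMO Systems}\label{sec:main}

\subsection{Staggered Training}

Suppose that user $k$ has not yet been served and has fed back its first $q\le r$ outputs. The BS then knows $w_k$ along the $q$ vectors $U_k^\ct x_1,\dots,U_k^\ct x_q$. By imposing $r-q$ linear constraints, it can keep $U_k^\ct x_t$ in their span, so that it knows in advance what the user will receive. One more constraint sets that output equal to a data symbol. The price is $r-q+1$, and the user needs no channel estimate. Meanwhile $x_t$ probes a new direction of every user still waiting, so the price falls from slot to slot.

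The first slots, where feedback is of no use, are handled jointly. The BS forces the outputs of each served user to satisfy a linear relation whose coefficients carry the data. This takes $r$ constraints per user.

\begin{thm}\label{thm:ach}
Let $M\ge(r+1)T$ and $K\ge K_0$. For drifting eigenspaces, and also for Lebesgue-almost every fixed choice of $(U_1,\dots,U_K)$,
\begin{equation}
\liminf_{P\to\infty}\frac{C(P)}{\log P}\ \ge\ \frac{M\Phi}T-(T+1).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{Converse}

\begin{thm}\label{thm:conv}
For drifting eigenspaces, any $M$, $K$, $r$, and any feedback schedule,
\begin{equation}
D\ \le\ \frac{M\Phi}T+20\big(T^2\sqrt M+T^4\big).
\end{equation}
The bound holds even if the users decode jointly.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

To convey information, the BS must remove entropy from the outputs. It can do so only by steering the vectors $U_k^\ct x_t$, which the users otherwise see as random. Each slot supplies $M$ dimensions of steering. If a part of the input is decided in slot $t$, then $\kappa_t$ dimensions of steering remove at most one dimension of output entropy (Lemma~\ref{lem:price}).

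The difficulty is that the BS knows the eigenspaces in advance. It might choose the early inputs so that constraints imposed in later slots become linearly dependent. This would transfer dimensions from slots with a high price to slots with a low price. Lemma~\ref{lem:dec} shows that such a transfer can benefit only those parts of the later inputs that are already decided early, and these parts pay the early price.

\subsection{Large $G$ Case}

The two theorems together give the main result.

\begin{corol}\label{cor:main}
Fix $r$, $T$, and a feedback schedule, and let the eigenspaces be drifting. Uniformly over $K\ge K_0$, as $M\to\infty$,
\begin{equation}
D=\frac MT\sum_{t=1}^T\frac1{\kappa_t}+O(\sqrt M).
\end{equation}
With instantaneous feedback,
\begin{equation}\label{eq:inst}
\Phi=\begin{cases}T-r-1+\psi_r+1/r,& r\le T,\\ \psi_r-\psi_{r-T+1}+1/r,& r\ge T.\end{cases}
\end{equation}
\end{corol}

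\begin{rem}
The error term in Theorem~\ref{thm:conv} does not depend on $K$. Hence neither a larger user population nor cooperation among the users improves the first-order gain. The same is true of feedback about earlier blocks, which the model allows and the scheme does not use.
\end{rem}

\section{Impact of Feedback and Eigenspace Geometry}\label{sec:impact}

We now evaluate Corollary~\ref{cor:main}. All statements are to first order in $M$.

\subsection{The Value of Feedback}

Without feedback, every price equals $r$ and $D=M/r$. The number $G$ of degrees of transmit correlation diversity is therefore exactly the multiplexing gain that covariance knowledge provides by itself.

With a single feedback round after slot $\tau\ge1$,
\begin{equation}
\Phi=\frac\tau r+\frac{T-\tau}{\max\{r-\tau+1,1\}} .
\end{equation}
This bounds every system made of a training phase, one feedback round, and a data phase. Consider the case $r=T$. Each stretch of slots between feedback rounds contributes at most $1$ to $\Phi$, so $F$ rounds give $\Phi\le F+1$. Instantaneous feedback gives $\Phi=\psi_r-1+1/r\ge\ln r-1/2$. Repeated feedback thus outperforms any fixed number of rounds by a factor that is unbounded in $r$.

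If feedback arrives with a delay of $d$ slots and $T\ge r+d$, then $\Phi$ is smaller than \eqref{eq:inst} by exactly $d(1-1/r)$.

\subsection{Comparison with the Unitary Structure}

For $r\le T$, \eqref{eq:inst} says that the least possible overhead is $r+1-\psi_r-1/r$ slots per block, rather than the $r$ pilots that identify a rank-$r$ channel. When $r\le T/2$, eigenspaces in general position therefore do strictly better than \eqref{eq:unitary}.

For $r>T$ the comparison is reversed. As $r/T\to\infty$, \eqref{eq:inst} gives $D\sim M/r$, the gain without feedback, whereas \eqref{eq:unitary} is larger by a factor $T/4$. In this regime the gain $GT/4$ of \cite{NCKH} depends on users sharing their eigenspaces. Low rank alone does not provide it.

\begin{ex}
For $T=32$, the number $TD/M$ of data symbols per antenna and per block is as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$r$ & 2 & 8 & 16 & 32 & 128\\\hline
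No feedback & 16 & 4 & 2 & 1 & 0.250\\
Best single feedback round & 31 & 25 & 17 & 1.68 & 0.267\\
Instantaneous feedback & 31 & 25.84 & 18.44 & 3.09 & 0.284\\
Unitary structure \eqref{eq:unitary} & 30 & 24 & 16 & 8 & 2
\end{tabular}
\end{center}
\end{ex}

\section{Concluding Remarks}\label{sec:con}

We have determined the large-array multiplexing gain of the FDD downlink with drifting eigenspaces, for every rank, coherence time, and feedback schedule. When $r$ is a fraction of $T$ below one, each antenna supports a fixed fraction of a data stream. When $r$ is a multiple of $T$ above one, it supports only on the order of $1/r$ streams, whatever the code.

The result has the following limits. The converse does not cover eigenspaces that are frozen and known exactly to the users; there we prove only the lower bound. It also does not cover parametric families, such as a few discrete paths on a linear array, for which \eqref{eq:drift} fails. For $K<K_0$ the upper bound holds but is not matched. Finally, the error term makes the converse informative only for large $M$.

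\appendices

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

Put $A_k=U_k^\ct$ and $\alpha=\sqrt P/\log P$. The BS sends $x_t=\alpha\bar x_t$, and we write $\bar y_{k,t}=y_{k,t}/\alpha$. If a rule below is undefined or gives $\|\bar x_t\|>\log P$, the BS is silent for the rest of the block. The data symbols are independent and uniform on the unit square of $\C$. Steps 1 and 2 define the scheme and analyze it without noise, taking the $A_k$ to have i.i.d.\ Gaussian entries.

\emph{Step 1: the first $t_0$ slots.} Take a set $\Sc_0$ of $n=\lfloor(t_0M-1)/r\rfloor$ users, with symbols $s_k$. Let
\[
\lambda_k^0=(1,k,\dots,k^{t_0-1})^{\sf T},\qquad e=(0,\dots,0,1)^{\sf T},\qquad \lambda_k=\lambda_k^0+s_ke .
\]
Almost surely any $t_0$ of the $\lambda_k$ are linearly independent, because the relevant determinants are polynomials in the symbols that do not vanish at zero. Since $rn<t_0M$, the BS can choose a matrix $\bar X=[\bar x_1,\dots,\bar x_{t_0}]$ of unit norm with
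\begin{equation}\label{eq:blind}
A_k\bar X\lambda_k=0,\qquad k\in\Sc_0 .
\end{equation}
The choice depends only on the matrices and symbols of the users in $\Sc_0$.

We claim that almost surely every nonzero solution has rank $t_0$ and satisfies $A_k\bar Xe\ne0$ for all $k\in\Sc_0$. We use the following dimension count. If each point of a $d$-dimensional algebraic family imposes more than $d$ independent linear conditions on $(A_k)$, then the tuples $(A_k)$ that meet the conditions for some point form a null set.

The nonzero matrices of rank below $t_0$ form, up to scale, a family of dimension $(t_0-1)(M+1)-1$. Such a matrix annihilates at most $t_0-1$ of the $\lambda_k$. So \eqref{eq:blind} imposes at least $r(n-t_0+1)\ge t_0(M-r)$ conditions, and this exceeds the dimension because $M\ge(r+1)T$. For a matrix of full rank, \eqref{eq:blind} together with $A_k\bar Xe=0$ for one $k$ imposes $r(n+1)\ge t_0M$ conditions, while the family has dimension $t_0M-1$. This proves the claim.

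By \eqref{eq:blind}, user $k\in\Sc_0$ recovers its symbol as
\[
s_k=-[\bar y_{k,1},\dots,\bar y_{k,t_0}]\,\lambda_k^0\big/\bar y_{k,t_0}.
\]
The denominator is $w_k^\ct A_k\bar Xe$, which is almost surely nonzero.

\emph{Step 2: slots $t>t_0$.} Slot $t$ serves a set $\Sc_t$ of $\lfloor(M-T)/\kappa_t\rfloor\ge1$ users, with new symbols $s_k$. The sets $\Sc_0$ and $\Sc_t$, $t\le t_1$, are disjoint. The sets for $t>t_1$ are taken from one further pool of at most $M/\kappa_T$ users. By \eqref{eq:K0}, $K_0$ users suffice.

Let $q=\min\{\tau_t,r\}$ and $p=\min\{t-1,r\}$, so that $q\le p$ and $\kappa_t=r-q+1$. Let $G_k=A_k[\bar x_1,\dots,\bar x_q]$ and $\bar y_k=[\bar y_{k,1},\dots,\bar y_{k,q}]$. The BS takes for $\bar x_t$ the minimum-norm vector orthogonal to $\bar x_1,\dots,\bar x_p$ such that
\begin{equation}\label{eq:stag}
(I-G_kG_k^+)A_k\bar x_t=0,\qquad \bar y_kG_k^+A_k\bar x_t=s_k,\qquad k\in\Sc_t .
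\end{equation}
By induction $\bar x_1,\dots,\bar x_p$ are linearly independent, and they do not depend on the channels of the users in $\Sc_t$. Hence almost surely $G_k$ has rank $q$ and $\bar y_k\neq0$. So \eqref{eq:stag} prescribes $\kappa_t$ independent linear functionals of $A_k\bar x_t$.

These functionals depend on $A_k$ only through $A_k\bar x_1,\dots,A_k\bar x_p$. The restrictions of the $A_k$ to the orthogonal complement of $\bar x_1,\dots,\bar x_p$ are independent of them and are i.i.d.\ Gaussian. That complement has dimension at least $M-T\ge\kappa_t|\Sc_t|$. The system therefore has full rank almost surely. Its solution is nonzero, which continues the induction.

With $b_k=G_k^+A_k\bar x_t$ we have $A_k\bar x_t=G_kb_k$. Including the noise,
\begin{equation}\label{eq:rx}
\bar y_{k,t}=s_k+\big(z_{k,t}-[z_{k,1},\dots,z_{k,q}]\,b_k\big)/\alpha .
\end{equation}

\emph{Step 3: noise and coding.} By Fubini's theorem, Steps 1 and 2 succeed almost surely for Lebesgue-almost every $U$. This covers drifting eigenspaces, since \eqref{eq:drift} implies that $U(b)$ has a density.

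Step 1 uses no feedback, and the rule of Step 2 is continuous wherever the above ranks are full. So, as $P\to\infty$, all $\bar x_t$ and $b_k$ converge almost surely to their noiseless values. The probability of silence tends to zero, and every symbol is estimated with an error that is almost surely $O(1/\alpha)$.

Fix $\epsilon>0$ and divide the unit square into $L=\lfloor P^{(1-\epsilon)/2}\rfloor^2$ equal cells. For each symbol position in the block, use an i.i.d.\ uniform codebook over the cells, and let the BS pick a uniform point in the selected cell. For large $P$, the probability that an estimate lies in the wrong cell is below $\epsilon$. By the ergodic theorem, so is the long-run fraction of wrong cells. A union bound shows that decoding within relative Hamming distance $\epsilon$ achieves any rate below $(1-\epsilon)\log L-\log2$ per symbol.

The number of symbols per block is $n+\sum_{t>t_0}|\Sc_t|\ge M\Phi-T(T+1)$. Letting $\epsilon\to0$ completes the proof. \hfill$\blacksquare$

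\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{Conventions}

Fix an integer $N\ge1$ and let $P\ge3$. The terms $O(1)$ and the constant $c$ may depend on $M,K,r,T,N$ and on the constants in Definition~\ref{def:drift}. They do not depend on $P$, the code, or the block. We write $\rd{\cdot}$ for entrywise rounding to the Gaussian integers. A random array $\eta$ is \emph{log-bounded} if $\E\log(1+\|\eta\|)=O(1)$. Sums and products of log-bounded arrays are log-bounded.

\begin{lem}\label{lem:vol}
Let $\zeta=\zeta_0+F\eta$, where the vector $\zeta_0$ and the matrix $F$ are functions of $\Gc$, and $\eta$ is log-bounded. Then
\[
H(\rd\zeta|\Gc)\le\E\log\det(I+FF^\ct)+O(1).
\]
If $F$ is square and invertible, then $h(\zeta|\Gc)\le\E\log\det(FF^\ct)+O(1)$.
\end{lem}
\begin{IEEEproof}
For $\eta\in\C^m$, comparison with the density proportional to $(1+\|\eta\|^2)^{-m-1}$ gives $h(\eta|\Gc)\le O(1)$. This proves the second claim. For the first, add to $\rd\zeta$ an independent vector uniform on the unit cell. The sum has conditional differential entropy $H(\rd\zeta|\Gc)$. It has the form $\zeta_0+(I+FF^\ct)^{1/2}\eta'$ with $\eta'$ log-bounded, so the second claim applies.
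\end{IEEEproof}

We say that $\Gc$ \emph{nearly determines} a discrete variable if its entropy given $\Gc$ is $O(1)$. By Lemma~\ref{lem:vol}, $\Gc$ nearly determines $\rd\zeta$ whenever $\zeta$ differs from a function of $\Gc$ by a log-bounded array.

\subsection{Reduction to One Block}

Consider one block, with output matrix $Y\in\C^{K\times T}$, and let $Y^s$ denote its first $s$ columns. Let $\Pc$ collect the messages, the private randomness, $\Xi$, and all variables of earlier blocks. By Fano's inequality and the chain rule, it suffices to bound $I(\Pc;Y)$ in every block. This remains true under joint decoding.

Stack the matrices $A_k=U_k^\ct$ into $A\in\C^{Kr\times M}$. Let $w=(w_k)$, and let $W\in\C^{K\times Kr}$ be block diagonal with blocks $w_k^\ct$. By Definition~\ref{def:drift}, $A$ is log-bounded and $h(A|\Pc)\ge-c_0$.

In this appendix the true inputs are denoted by $x_t^\circ$. Put $P'=P+\sum_t\E\|x_t^\circ\|^2$ and $Q=P'\log P'$. Define $x_t=\rd{x_t^\circ}$ if $\|x_t^\circ\|^2\le Q$, and $x_t=0$ otherwise. Then $x_t^\circ-x_t$ is log-bounded, because
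\[
\E\big[\log(1+\|x_t^\circ\|^2)\,\mathbf 1\{\|x_t^\circ\|^2>Q\}\big]\le P'\log(1+Q)/Q=O(1).
\]
With $X=[x_1,\dots,x_T]$, the difference $Y-WAX$ is therefore log-bounded. Each $x_t$ takes $O(Q^M)$ values. The matrix
\[
\Sigma_0=I+X^\ct X
\]
takes $O(Q^{T^2})$ values.

Let $\omega=(w,\,Y-\rd Y)$. Given $\Pc$, $A$, $w$, and the earlier outputs, the fractional part of an output is a shifted Gaussian variable reduced modulo the lattice. Its entropy is a finite constant. Hence, for every $s\ge0$,
\begin{equation}\label{eq:frac}
h\big(\text{fractional parts in slots }s+1,\dots,T\,\big|\,\Pc,A,w,Y^s\big)\ge-O(1).
\end{equation}
Fractional parts have differential entropy at most zero, and $w$ is independent of $(\Pc,A)$. So \eqref{eq:frac} implies
\begin{equation}\label{eq:indep}
I(A;\omega|\Pc)=O(1),\qquad h(Y|\Pc)\ge h(Y|\Pc,w)\ge H(\rd Y|\omega,\Pc)-O(1).
\end{equation}
Describing $\Sigma_0$ and applying Lemma~\ref{lem:vol} gives $h(Y)\le H(\rd Y)\le T^2\log Q+K\,\E\log\det\Sigma_0+O(1)$. Thus
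\begin{equation}\label{eq:start}
I(\Pc;Y)\le K\,\E\log\det\Sigma_0-H(\rd Y|\omega,\Pc)+T^2\log Q+O(1).
\end{equation}
\emph{From now on, all information quantities are conditioned on $\Pc$.}

\subsection{Copies of the Block}

Let $\vartheta_1,\dots,\vartheta_T$ be auxiliary uniform variables, independent of each other and of everything above. Put
\[
\Fc_t=(\Pc,A,Y^{\tau_t},\vartheta_1,\dots,\vartheta_{t-1}),\qquad\Fc_t^+=(\Fc_t,\vartheta_t).
\]
The inputs in slots $1,\dots,t$ are functions of $\Fc_t$. Since the inputs depend on $w$ only through past outputs, Bayes' rule shows that, given $\Fc_t$ or $\Fc_t^+$, the $w_k$ are independent and
\begin{equation}\label{eq:post}
w_k\sim\mathcal{CN}\big(\mu_k,(I+G_kG_k^\ct)^{-1}\big),\qquad G_k=A_k[x_1^\circ,\dots,x_{\tau_t}^\circ],
\end{equation}
with $\mu_k$ in the column space of $G_k$.

The next lemma says that, once one copy of $\omega$ is known, further copies reveal little.

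\begin{lem}\label{lem:copy}
Let $\Fc$ be $\Fc_t$ or $\Fc_t^+$, and let $\Gamma'$ be discrete. Let $\omega^{(1)},\omega^{(2)},\dots$ be conditionally independent copies of $\omega$ given $(\Fc,\Gamma')$, and let $i\ge2$. Suppose that $\Gc$ contains $\omega^{(1)}$ and $\bar G=\rd{A[x_1,\dots,x_{\tau_t}]}$, and is conditionally independent of $\omega^{(i)}$ given $(\Fc,\Gamma')$. Then
\[
I(\Fc,\Gamma';\omega^{(i)}|\Gc)\le H(\Gamma')+O(1).
\]
\end{lem}
\begin{IEEEproof}
The fractional parts in slots $1,\dots,\tau_t$ are common to all copies and are contained in $\Gc$. Let $\omega_>$ denote the rest of $\omega$. The mutual information equals $h(\omega_>^{(i)}|\Gc)-h(\omega_>|\Fc,\Gamma')$. By \eqref{eq:frac} and \eqref{eq:post},
\[
h(\omega_>|\Fc,\Gamma')\ge-\sum_k\E\log\det(I+G_kG_k^\ct)-H(\Gamma')-O(1).
\]
Let $\bar G_k$ be the rows of $\bar G$ belonging to user $k$. Since $\bar G_k-G_k$ is log-bounded, each of $I+G_kG_k^\ct$ and $I+\bar G_k\bar G_k^\ct$ is at most a log-bounded scalar times the other. Every copy has the same joint law with $\Fc$ as $\omega$ does. So by \eqref{eq:post}, $(I+\bar G_k\bar G_k^\ct)^{1/2}(w_k^{(i)}-w_k^{(1)})$ is log-bounded. Lemma~\ref{lem:vol} now gives
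\[
h(\omega_>^{(i)}|\Gc)\le h(w^{(i)}|\bar G,w^{(1)})\le-\sum_k\E\log\det(I+G_kG_k^\ct)+O(1).
\]
Subtracting the two bounds proves the lemma.
\end{IEEEproof}

\subsection{Decomposition of the Input}

We construct a matrix $\hat X_t$ that represents the part of $X$ decided by slot $t$. It approximates $X$ to a resolution $\Sigma_t$, and uses only a small amount of information $\Gamma_t$ about the future.

\begin{lem}\label{lem:dec}
There are discrete variables $\Gamma=(\Gamma_0,\dots,\Gamma_{T-1})$ and matrices $\hat X_t,\Sigma_t$ for $0\le t\le T$, with $\hat X_0=0$, $\Sigma_0$ as above, $\hat X_T=X$, and $\Sigma_T=I$, such that the following hold.
\begin{enumerate}
\item[(a)] Each $\Sigma_t$ is a function of $\Gamma$. For $t\ge1$, $\hat X_t$ is a function of $(\Fc_t^+,\Gamma)$.
\item[(b)] $\|(X-\hat X_t)\Sigma_t^{-1/2}\|\le c$. For $t\ge1$, $I\le\Sigma_t\le c\Sigma_{t-1}$, and the $t$th diagonal entry of $\Sigma_t$ is at most $c$.
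\item[(c)] $H(\Gamma)\le5NT^3\log Q+O(1)$.
\item[(d)] Let $a_t=\rd{A\hat X_t\Sigma_t^{-1/2}}$ and $u_t=(a_s,\rd{Ax_s})_{1\le s\le t}$. For $0\le t<T$,
\[
Kr\,\E\log\det\Sigma_t-H(\rd{AX}\,|\,u_t,\omega,\Gamma)\le M\Big(T-t+\frac{2T}N\Big)\log Q+2H(\Gamma)+O(1).
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For any random matrix $B$ with $M$ rows and norm $O(\sqrt Q)$,
\begin{equation}\label{eq:lower}
I(A;B,\rd{AB})\ge Kr\,\E\log\det(I+BB^\ct)-O(1).
\end{equation}
To see this, put $\hat A=\rd{AB}B^\ct(I+BB^\ct)^{-1}$. Then
\[
(A-\hat A)(I+BB^\ct)^{1/2}=\big(A+(AB-\rd{AB})B^\ct\big)(I+BB^\ct)^{-1/2}
\]
is log-bounded. Lemma~\ref{lem:vol} and $h(A)\ge-c_0$ give \eqref{eq:lower}.

Set $\Gamma_0=\Sigma_0$. By \eqref{eq:indep}, $I(A;X,\rd{AX})\le MT\log Q+H(\rd{AX}|\omega)+O(1)$. With \eqref{eq:lower} for $B=X$, this proves (d) for $t=0$.

Now let $1\le t<T$, and write $\Gamma_{<t}=(\Gamma_0,\dots,\Gamma_{t-1})$. Assume that $\hat X_{t-1}$ is a Gaussian-integer matrix of norm $O(\sqrt Q)$ and a function of $(\Fc_t,\Gamma_{<t})$. Use $\vartheta_t$ to draw conditionally independent copies $(X^{(i)},\omega^{(i)})$, $1\le i\le N+1$, of $(X,\omega)$ given $(\Fc_t,\Gamma_{<t})$. All of them share the columns $x_1,\dots,x_t$. For $0\le n\le N$, define
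\begin{align*}
B_n&=[\hat X_{t-1},x_1,\dots,x_t,X^{(1)},\dots,X^{(n)}],\\
\Gc_n&=(B_n,\rd{AB_n},\omega^{(1)},\dots,\omega^{(n+1)}),\\
S_n&=I+X^\ct(I+B_nB_n^\ct)^{-1}X .
\end{align*}

\emph{Choice of $n$.} The matrix $B_0$ has at most $2T$ columns. By \eqref{eq:indep} and Lemma~\ref{lem:vol},
\begin{equation}\label{eq:G0}
I(A;\Gc_0)\le2TM\log Q+Kr\,\E\log\det(I+B_0B_0^\ct)+O(1).
\end{equation}
To pass from $\Gc_n$ to $\Gc_{n+1}$, we reveal three items in turn:
\begin{itemize}
\item the last $T-t$ columns of $X^{(n+1)}$, whose entropy is at most $M(T-t)\log Q+O(1)$;
\item $\rd{AX^{(n+1)}}$, whose entropy given $\Gc_n$ is at most $H(\rd{AX}\,|\,\rd{AB_n},\omega)$;
\item $\omega^{(n+2)}$, which by Lemma~\ref{lem:copy} adds at most $H(\Gamma_{<t})+O(1)$ of information about $A$.
\end{itemize}
The second bound holds because $(X^{(n+1)},\omega^{(n+1)})$ and $(X,\omega)$ have the same joint law with $(\Pc,A,B_n)$. For the same reason,
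\[
\E\log\det(I+B_{n+1}B_{n+1}^\ct)-\E\log\det(I+B_nB_n^\ct)=\E\log\det S_n .
\]
Sum over $n=0,\dots,N-1$, and use \eqref{eq:G0} at one end and \eqref{eq:lower} with $B=B_N$ at the other. After dividing by $N$, we find a deterministic $n<N$ for which
\begin{equation}\label{eq:pin}
Kr\,\E\log\det S_n-H(\rd{AX}\,|\,\rd{AB_n},\omega)\le M\Big(T-t+\frac{2T}N\Big)\log Q+H(\Gamma_{<t})+O(1).
\end{equation}
Write $B=B_n$ and $S=S_n$ for this $n$.

\emph{Construction.} Let $C=B^\ct(I+BB^\ct)^{-1}X$. Then $X-BC=(I+BB^\ct)^{-1}X$, and so
\begin{equation}\label{eq:ridge}
(X-BC)^\ct(X-BC)+C^\ct C=S-I .
\end{equation}
Define
\[
\tilde C=Q^{-1/2}\rd{Q^{1/2}C},\qquad\Sigma_t=\rd S+TI,\qquad\Gamma_t=(\tilde C,\Sigma_t),\qquad\hat X_t=\rd{B\tilde C},
\]
where $S$ is rounded so as to remain Hermitian. Then $S\le\Sigma_t\le S+2TI$ and $\|\hat X_t-BC\|=O(1)$. Also $\|BC\|\le\|X\|$, and $\hat X_t$ is a function of $(\Fc_t^+,\Gamma_{<t},\Gamma_t)$. This proves (a) and the inductive assumption for the next step.

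The first bound in (b) follows from \eqref{eq:ridge}. Any submatrix $B'$ formed from columns of $B$ satisfies $B'^\ct(I+BB^\ct)^{-1}B'\le I$. Taking $B'=x_t$ bounds the $t$th diagonal entry of $\Sigma_t$. Taking $B'=\hat X_{t-1}$ gives
\[
S\le3I+2(X-\hat X_{t-1})^\ct(X-\hat X_{t-1}),
\]
and hence $\Sigma_t\le c\Sigma_{t-1}$. For $t=T$, (a) and (b) are immediate.

The matrix $\tilde C$ has at most $(N+1)T^2$ entries, each taking $O(Q^2)$ values, and $\Sigma_t$ takes $O(Q^{T^2})$ values. So $H(\Gamma_t)\le5NT^2\log Q+O(1)$, which gives (c).

By \eqref{eq:ridge}, $AX\Sigma_t^{-1/2}-\rd{AB}\tilde C\Sigma_t^{-1/2}$ is log-bounded. For $s\le t$, (b) shows that $\Sigma_t^{1/2}\Sigma_s^{-1/2}$ is bounded and that $a_s-AX\Sigma_s^{-1/2}$ is log-bounded. Moreover $\rd{Ax_s}$ is a column of $\rd{AB}$. Therefore $(\rd{AB},\Gamma)$ nearly determines $u_t$, and
\[
H(\rd{AX}\,|\,u_t,\omega,\Gamma)\ge H(\rd{AX}\,|\,\rd{AB},\omega)-H(\Gamma)-O(1).
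\]
Together with \eqref{eq:pin}, this proves (d).
\end{IEEEproof}

\subsection{The Price of Each Part}

For $1\le t\le T$, put $v_t=\rd{Wa_t}$ and
\[
\ell_t=\E\log\frac{\det\Sigma_{t-1}}{\det\Sigma_t},\qquad\gamma_t=Kr\ell_t-H(u_t|u_{t-1},\omega,\Gamma).
\]
Thus $\gamma_t$ is the entropy that steering removes from $AX$ between the resolutions $\Sigma_{t-1}$ and $\Sigma_t$.

\begin{lem}\label{lem:price}
$H(v_t|u_{t-1},\omega,\Gamma)\ge K\ell_t-\gamma_t/\kappa_t-(2T+1)H(\Gamma)-O(1)$.
\end{lem}

\begin{IEEEproof}
Write $\kappa=\kappa_t$. Draw $\kappa$ conditionally independent copies $\omega^{(i)}$ of $\omega$ given $(\Fc_t^+,\Gamma)$. By Lemma~\ref{lem:dec}(a), $u_t$ is a function of $(\Fc_t^+,\Gamma)$, so it is not resampled. Let
\[
v=\big(\rd{W^{(i)}a_t}\big)_{i\le\kappa},\qquad\mathcal E=(u_{t-1},\Gamma,\omega^{(1)},\dots,\omega^{(\kappa)}).
\]
By subadditivity,
\begin{equation}\label{eq:h1}
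\kappa H(v_t|u_{t-1},\omega,\Gamma)\ge H(v|\mathcal E)\ge H(u_t|\mathcal E)-H(u_t|v,\mathcal E).
\end{equation}
Since $\tau_t\le t-1$, the variable $u_{t-1}$ contains $\bar G$. Applying Lemma~\ref{lem:copy} to $\omega^{(2)},\dots,\omega^{(\kappa)}$ in turn gives
\begin{equation}\label{eq:h2}
H(u_t|\mathcal E)\ge H(u_t|u_{t-1},\omega,\Gamma)-\kappa H(\Gamma)-O(1).
\end{equation}

Let $\Omega_k$ be the $\kappa\times r$ matrix with rows $(w_k^{(i)})^\ct$. We claim that
\begin{equation}\label{eq:det}
-\sum_k\E\log\det(\Omega_k\Omega_k^\ct)\le2\kappa H(\Gamma)+O(1).
\end{equation}
Let $\mathbb Q$ be the law under which the $w^{(i)}$ are conditionally independent copies given $\Fc_t^+$ alone. The true joint law of $\Fc_t^+$ and the $w^{(i)}$ has divergence at most $\kappa I(w;\Gamma|\Fc_t^+)\le\kappa H(\Gamma)$ from $\mathbb Q$. By the Donsker--Varadhan inequality, it suffices to show that $\E_{\mathbb Q}\prod_k\det(\Omega_k\Omega_k^\ct)^{-1/2}=O(1)$.

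Choose a unit vector $g_k$, depending only on $(\Pc,A)$, whose span contains $A_kx_1^\circ$. The vector $g_k$ and the columns of $G_k$ span a space of dimension at most $\max\{\tau_t,1\}$. By \eqref{eq:price}, there is an $r\times(\kappa-1)$ matrix $O_k$, a function of $\Fc_t^+$, whose columns are orthonormal and orthogonal to that space. By \eqref{eq:post}, under $\mathbb Q$ the matrices $\Omega_kO_k$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries and are independent of $\Fc_t^+$ and of all the vectors $\Omega_jg_j$. Hence
\[
\det(\Omega_k\Omega_k^\ct)\ge\big|\det[\Omega_kg_k,\ \Omega_kO_k]\big|^2=\|\Omega_kg_k\|^2\chi_k\ge|g_k^\ct w_k^{(1)}|^2\chi_k .
\]
Here the $\chi_k$ are independent of each other and of the vectors $\Omega_jg_j$, and each is a product of independent Gamma variables with shapes $1,\dots,\kappa-1$. The variables $|g_k^\ct w_k^{(1)}|^2$ are independent unit exponentials, because $w$ is independent of $(\Pc,A)$. All these factors have finite moments of order $-1/2$. This proves \eqref{eq:det}. In particular, each $\Omega_k$ has rank $\kappa$ almost surely.

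It remains to bound $H(u_t|v,\mathcal E)$. By Lemma~\ref{lem:dec}(b), $(a_t,\Gamma)$ nearly determines $\rd{Ax_t}$, so we need only describe $a_t$. Let $a_{t,k}$ be the $r$ rows of $a_t$ belonging to user $k$, and let $J=\Sigma_{t-1}^{1/2}\Sigma_t^{-1/2}$. By Lemma~\ref{lem:dec}(b), $\|J^{-1}\|=O(1)$ and
\[
a_{t,k}=a_{t-1,k}J+\eta J
\]
with $\eta$ log-bounded. Also, $v$ gives $\Omega_ka_{t,k}$ up to a bounded rounding error $\eta'$. Let $\Pi_k=I-\Omega_k^+\Omega_k$, a projection of rank $r-\kappa$. Splitting $a_{t,k}=\Pi_ka_{t,k}+\Omega_k^+\Omega_ka_{t,k}$ yields
\[
a_{t,k}=\big(\text{a function of }(v,\mathcal E)\big)+\Pi_k\eta J+\Omega_k^+\eta' .
\]
The last two terms have orthogonal column spaces. Lemma~\ref{lem:vol} therefore gives
\[
H(a_{t,k}|v,\mathcal E)\le(r-\kappa)\,\E\log\det(I+J^\ct J)+T\,\E\log\det\big(I+(\Omega_k\Omega_k^\ct)^{-1}\big)+O(1).
\]
The first expectation is $\ell_t+O(1)$. The second is $-\E\log\det(\Omega_k\Omega_k^\ct)+O(1)$. Summing over $k$ and using \eqref{eq:det},
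\begin{equation}\label{eq:h3}
H(u_t|v,\mathcal E)\le K(r-\kappa)\ell_t+2\kappa TH(\Gamma)+O(1).
\end{equation}
Substitute \eqref{eq:h2} and \eqref{eq:h3} into \eqref{eq:h1} and divide by $\kappa$.
\end{IEEEproof}

\subsection{Completion of the Proof}

The difference $Wa_t-\rd Y\Sigma_t^{-1/2}$ is log-bounded, so $(\rd Y,\Gamma)$ nearly determines $v_1,\dots,v_T$. Moreover, $v_1,\dots,v_{t-1}$ are functions of $(u_{t-1},\omega)$. Hence
\[
H(\rd Y|\omega)\ge H(v_1,\dots,v_T|\omega,\Gamma)-O(1)\ge\sum_{t=1}^TH(v_t|u_{t-1},\omega,\Gamma)-O(1).
\]
Apply Lemma~\ref{lem:price} and use $\sum_t\ell_t=\E\log\det\Sigma_0$. The terms proportional to $K$ cancel in \eqref{eq:start}, leaving
\begin{equation}\label{eq:almost}
I(\Pc;Y)\le\sum_{t=1}^T\frac{\gamma_t}{\kappa_t}+T(2T+1)H(\Gamma)+T^2\log Q+O(1),
\end{equation}
where the left side has its original, unconditioned meaning.

The $u_t$ are nested, $u_T$ contains $\rd{AX}$, and $\Sigma_T=I$. So for $0\le s<T$, the chain rule and Lemma~\ref{lem:dec}(d) give
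\begin{align*}
\sum_{t>s}\gamma_t&=Kr\,\E\log\det\Sigma_s-H(u_T|u_s,\omega,\Gamma)\\
&\le M\Big(T-s+\frac{2T}N\Big)\log Q+2H(\Gamma)+O(1).
\end{align*}
Put $p_0=0$ and $p_t=1/\kappa_t$. This sequence is nondecreasing, and $p_T\le1$. Summation by parts yields
\[
\sum_{t=1}^Tp_t\gamma_t=\sum_{s=0}^{T-1}(p_{s+1}-p_s)\sum_{t>s}\gamma_t\le\Big(M\Phi+\frac{2TM}N\Big)\log Q+2H(\Gamma)+O(1).
\]
Insert this in \eqref{eq:almost}, and use Lemma~\ref{lem:dec}(c) and $T\ge2$:
\[
I(\Pc;Y)\le\Big(M\Phi+\frac{2TM}N+17NT^5\Big)\log Q+O(1).
\]
Finally, $\log Q$ is concave in $P'$, and the average of $P'$ over the blocks is at most $(T+1)P$. Therefore $TD\le M\Phi+2TM/N+17NT^5$. The choice $N=\lceil\sqrt M/T^2\rceil$ proves the theorem. \hfill$\blacksquare$

\end{document}
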